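\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\small

\title{\bf A short proof that there is no slicing inequality for surface area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
Brazitikos and Liakopoulos proved that in no dimension $n\gr 2$ is there a constant $\alpha_n$ such that
$$S(K)\ls\alpha_n|K|^{\frac1n}\max_{\xi\in S^{n-1}}S(K\cap\xi^\perp)$$
for all centrally symmetric convex bodies $K$ in $\R^n$. We deduce their theorem in a few lines from the monotonicity
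of surface area. The same argument covers projections, subspaces of any codimension and every quermassintegral
considered in their theorem. It gives explicit bounds, whose rate of growth we show to be optimal.
\end{abstract}

\section{Introduction}

This note concerns a question of Koldobsky, recorded in \cite{BL}. Write $S$ for surface area and $|\cdot|$ for volume,
each taken in the appropriate dimension. Given $n\gr 2$, can one find $\alpha_n>0$ such that every centrally symmetric
convex body $K$ in $\R^n$ satisfies
\begin{equation}\label{eq:question}
S(K)\ls\alpha_n|K|^{\frac1n}\max_{\xi\in S^{n-1}}S(K\cap\xi^\perp)\,?
\end{equation}
The question also makes sense for subspaces of codimension $k$, for projections in place of sections, and for the
quermassintegral $W_j$ in place of $S$ (the definitions are recalled in Section~2).

\smallskip

{\it The slicing problem and earlier work.} With volume in place of surface area and a constant independent of $n$,
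inequality \eqref{eq:question} is Bourgain's slicing problem, which Klartag and Lehec \cite{KL} settled in the
affirmative using a bound of Guan. Giannopoulos, Koldobsky and Valettas \cite{GKV} proved the projection version of
\eqref{eq:question} for bodies in several classical positions and left the general case open.

Brazitikos and Liakopoulos \cite{BL} showed that in general the answer is negative, for sections as well as for
projections. Their proof has two parts. First they determine, by Cauchy's interlacing theorem and duality, the sections
and projections of an arbitrary ellipsoid that have the largest quermassintegrals. Then they estimate the resulting ratio
by Rivin's integral formula for the surface area of an ellipsoid and a comparison of Gaussian moments. For the other
quermassintegrals they use a formula of Myroshnychenko, Tatarko and Yaskin. The result is discussed in the survey
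\cite{GKZ} and in \cite{L}; we know of no other proof in the literature.

\smallskip

{\it Main results.} We show that both parts can be omitted. The first statement below is an explicit form of
\cite[Theorems~1.1 and~4.1]{BL}.

\begin{theorem}\label{th:surface}
Let $n\gr 2$ and $0<\eps<1$, and let $\E$ be an origin symmetric ellipsoid in $\R^n$ with semi-axes $1,\ldots,1,\eps$. Then
$$\frac{S(\E)}{|\E|^{\frac1n}\max\limits_{\xi\in S^{n-1}}S(\E\cap\xi^\perp)}
\gr\frac{S(\E)}{|\E|^{\frac1n}\max\limits_{\xi\in S^{n-1}}S(P_{\xi^\perp}(\E))}
\gr\frac{2}{(n-1)\,\omega_n^{1/n}}\,\eps^{-\frac1n},$$
where $\omega_n$ is the volume of the unit ball. In particular, both ratios tend to $+\infty$ as $\eps\to0$, and
\eqref{eq:question} fails for every choice of $\alpha_n$.
\end{theorem}

The reason is the following. Flatten the unit ball towards its equatorial disc. The volume tends to zero, while the
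surface area stays above that of the two sides of the disc. Since the body never leaves the unit ball, its sections and
projections have bounded surface area, and there is no need to know which of them is the largest.

Up to a dilation, these ellipsoids are the examples of \cite{BL}, and comparison with a larger ellipsoid also occurs there,
as a step in the proof of \cite[Theorem~4.2]{BL}. Our contribution is the observation that the two inclusions
$\hbox{disc}\subseteq\E\subseteq\hbox{ball}$ are the whole proof. They also give the general result
\cite[Theorem~1.2]{BL}, together with the endpoint case $j=n-k$.

\begin{theorem}\label{th:quermass}
Let $n\gr 2$, $1\ls k\ls n-1$, $1\ls j\ls n-k$ and $0<\eps<1$. Let $\E$ be an origin symmetric ellipsoid in $\R^n$ with
$n-j$ semi-axes equal to $1$ and $j$ semi-axes equal to $\eps$. Then
$$\frac{W_j(\E)}{|\E|^{\frac kn}\max\limits_{H\in G_{n,n-k}}W_j(\E\cap H)}
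\gr\frac{W_j(\E)}{|\E|^{\frac kn}\max\limits_{H\in G_{n,n-k}}W_j(P_H(\E))}
\gr\frac{\omega_j\,\omega_{n-j}}{\binom nj\,\omega_{n-k}\,\omega_n^{k/n}}\,\eps^{-\frac{jk}{n}}.$$
In particular, both ratios tend to $+\infty$ as $\eps\to0$.
\end{theorem}

Both theorems are proved in Section~3. Section~4 is a complement, on which these proofs do not depend. There we show that
the positive result \cite[Theorem~1.5]{BL} can also be obtained without locating extremal sections, and that the rate of
growth in Theorem~\ref{th:quermass} is optimal in terms of volume and inradius.

\section{Notation and background information}

We write $B_2^m$ for the Euclidean unit ball of $\R^m$, $S^{m-1}$ for its boundary and $\omega_m$ for its volume.
The set of $d$-dimensional linear subspaces of $\R^m$ is $G_{m,d}$, its Haar probability measure is $\nu_{m,d}$, and $P_H$
is the orthogonal projection onto $H$. A convex body is a compact convex set with interior points.

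The quermassintegrals of a non-empty compact convex set $A\subset\R^m$, possibly without interior points, are defined by
Steiner's formula
\begin{equation}\label{eq:steiner}
|A+sB_2^m|=\sum_{j=0}^m\binom mj W_j(A)\,s^j,\qquad s\gr 0,
\end{equation}
and $S(A)=mW_1(A)$. Thus $W_j(B_2^m)=\omega_m$ and $S(B_2^m)=m\omega_m$. As in \cite{BL}, the surface area and the
quermassintegrals of $K\cap H$ and $P_H(K)$ are computed inside $H$. In particular, a segment in a line has surface area $2$.

We use the classical fact that $W_j$, and hence $S$, is \emph{monotone}: if $A\subseteq A'$ then $W_j(A)\ls W_j(A')$.
Indeed, $W_0$ is volume, $W_m$ is constant, and for $1\ls j\ls m-1$ Kubota's formula (see \cite[Section~5.3]{Sch}) states that
$$W_j(A)=\frac{\omega_m}{\omega_{m-j}}\int_{G_{m,m-j}}|P_F(A)|\,d\nu_{m,m-j}(F).$$

\section{Flat ellipsoids and the negative answer}

\begin{proof}[Proof of Theorem~$\ref{th:surface}$]
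Choose coordinates so that $\E=\{x:x_1^2+\cdots+x_{n-1}^2+x_n^2/\eps^2\ls1\}$. Then $|\E|=\eps\omega_n$. The upper and the
lower half of the boundary of $\E$ both project onto $B_2^{n-1}$, and an orthogonal projection does not increase area, so
$$S(\E)\gr2\omega_{n-1}.$$
Since $\E\subseteq B_2^n$, for every $\xi\in S^{n-1}$ we have
$\E\cap\xi^\perp\subseteq P_{\xi^\perp}(\E)\subseteq B_2^n\cap\xi^\perp$. By monotonicity,
$$S(\E\cap\xi^\perp)\ls S(P_{\xi^\perp}(\E))\ls(n-1)\omega_{n-1}.$$
Dividing, we obtain the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:quermass}$]
Now $|\E|=\eps^j\omega_n$, and in suitable coordinates $D\subseteq\E\subseteq B_2^n$, where
$D=B_2^{n-j}\times\{0\}\subset\R^{n-j}\times\R^j$. For every $s>0$,
$$B_2^{n-j}\times sB_2^j\subseteq D+sB_2^n\subseteq(1+s)B_2^{n-j}\times sB_2^j.$$
Hence the term of lowest degree in the polynomial $|D+sB_2^n|$ is $\omega_{n-j}\omega_js^j$. By monotonicity and
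\eqref{eq:steiner},
$$W_j(\E)\gr W_j(D)=\binom nj^{-1}\omega_j\,\omega_{n-j}.$$
For every $H\in G_{n,n-k}$ we have $\E\cap H\subseteq P_H(\E)\subseteq B_2^n\cap H$, and therefore
$$W_j(\E\cap H)\ls W_j(P_H(\E))\ls\omega_{n-k}.$$
Again, it remains only to divide.
\end{proof}

\begin{remark}
The condition $j\gr1$ is assumed in \cite[Theorem~1.2]{BL}, but the restatement \cite[Theorem~4.7]{BL} also lists $j=0$.
That value has to be excluded. Aleksandrov's inequality $W_k(K)\gr\omega_n^{k/n}|K|^{(n-k)/n}$ (see \cite[Chapter~7]{Sch})
and Kubota's formula give
$$W_0(K)=|K|\ls\frac{\omega_n^{(n-k)/n}}{\omega_{n-k}}\,|K|^{\frac kn}\max_{H\in G_{n,n-k}}|P_H(K)|$$
for every convex body $K$ in $\R^n$. So Theorem~\ref{th:quermass} covers every $j$ for which the ratio with projections
is unbounded.
\end{remark}

\section{The optimal rate in terms of the parameter $t(K)$}

Let $r(K)$ be the inradius of a convex body $K$ in $\R^n$. Following \cite{BL}, we set
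$$t(K)=\frac{(|K|/\omega_n)^{1/n}}{r(K)}.$$
The ellipsoid of Theorem~\ref{th:quermass} has $t(\E)=\eps^{-(n-j)/n}$, so the lower bound in that theorem is a constant
multiple of $t(\E)^{jk/(n-j)}$. For bodies with barycenter at the origin, \cite[Theorem~5.1]{BL} bounds the same ratios from
above by a multiple of $t(K)^j$. The next theorem shows that, in a fixed dimension, the correct exponent is $jk/(n-j)$.

\begin{theorem}\label{th:rate}
Let $1\ls k\ls n-1$ and $1\ls j\ls n-k$. For every convex body $K$ in $\R^n$ there is a subspace $H\in G_{n,n-k}$ that meets
$K$ and satisfies
$$\frac{W_j(K)}{W_j(K\cap H)}\ls C_n\,W_j(K)^{\frac{k}{n-j}}\ls C_n'\,t(K)^{\frac{jk}{n-j}}\,|K|^{\frac kn},$$
where $C_n,C_n'>0$ depend only on $n$.
\end{theorem}

For $j=k=1$ the first inequality is \cite[Theorem~1.5]{BL}, whose proof also uses John's theorem, and the exponent
$1/(n-1)$ appears for ellipsoids in \cite[Proposition~7.1]{BL}. Liakopoulos \cite{L} proved the first inequality for
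$j\ls n-k-1$ and bodies with barycenter at the origin, by means of the Blaschke--Petkantschin formula. We use a comparison
with boxes, and do not try to obtain good constants.

\begin{proof}
Write $a\lesssim b$ if $a\ls Cb$ with $C$ depending only on $n$. Let $Q\subset\R^m$ be a product of intervals of lengths
$a_1\gr\cdots\gr a_m\gr0$. Split $Q+sB_2^m$ according to the set $I$ of coordinates that lie in their intervals. If $I$ has
$m-j$ elements, the corresponding part has volume $\omega_js^j\prod_{i\in I}a_i$. By \eqref{eq:steiner}, $W_j(Q)/\omega_j$ is
the average of these $\binom mj$ products. Hence
\begin{equation}\label{eq:box}
\binom mj^{-1}\omega_j\,a_1\cdots a_{m-j}\ls W_j(Q)\ls\omega_j\,a_1\cdots a_{m-j},
\end{equation}
where an empty product equals $1$.

John's theorem \cite{J} provides a point $z$ and an origin symmetric ellipsoid $\mathcal F$ with
$z+\mathcal F\subseteq K\subseteq z+n\mathcal F$. There is an origin symmetric box $Q$, with edges parallel to the axes of
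$\mathcal F$, such that $Q\subseteq\mathcal F\subseteq\sqrt n\,Q$. Thus
$$z+Q\subseteq K\subseteq z+n^{3/2}Q.$$
Let $a_1\gr\cdots\gr a_n$ be the lengths of the edges of $Q$ and $u_1,\ldots,u_n$ their directions. Set $d=n-k-j$. Since
$d+1\ls n-k$, some $H\in G_{n,n-k}$ contains $z,u_1,\ldots,u_d$. Then $K\cap H$ contains a box with edges
$a_1,\ldots,a_d,0,\ldots,0$. Using monotonicity and \eqref{eq:box}, first in $\R^n$ and then in $H$, we get
$$W_j(K)^{\frac{d}{n-j}}\lesssim(a_1\cdots a_{n-j})^{\frac{d}{n-j}}\ls a_1\cdots a_d\lesssim W_j(K\cap H).$$
This is the first inequality, because $\frac{d}{n-j}=1-\frac{k}{n-j}$. Next, $|K|\gr a_1\cdots a_{n-j}\,a_n^j$ and
$r(K)\lesssim a_n$, so
$$W_j(K)\lesssim a_1\cdots a_{n-j}\lesssim\frac{|K|}{r(K)^j}=\omega_n^{\frac jn}\,t(K)^j\,|K|^{\frac{n-j}{n}}.$$
Raising this to the power $\frac{k}{n-j}$ gives the second inequality.
\end{proof}

\footnotesize
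\medskip

\noindent{\bf Keywords:} Slicing problem, surface area, quermassintegrals, ellipsoids.

\smallskip

\noindent{\bf 2020 MSC:} Primary 52A20; Secondary 52A38, 52A39, 52A40.

\end{document}
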